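\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}

\title[Elimination for curves]{Quantifier elimination for curves\\ without counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Randriambololona and Starchenko: the
curves definable over $\acl(\emptyset)$ in a geometric structure generate a
structure with quantifier elimination. The earlier proofs count witnesses by
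inclusion--exclusion. Ours extends a partial isomorphism by one point. It does
not use uniform finiteness, and it works in any structure once curves are
described in terms of interalgebraicity.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Mekler, Rubin and Steinhorn \cite{MRS} showed that the binary relations of an
o-minimal structure generate a structure with quantifier elimination.
Randriambololona and Starchenko found that this fails for the complex field,
and that elimination is restored by admitting curves of every arity. Their main
result, \cite[Theorem 3.5]{RS}, is the following.

\begin{thm}
\label{RS}
If $\CM$ is a geometric structure, then its universe, with one predicate for
each $\acl(\emptyset)$-definable set of dimension at most $1$, has quantifier
elimination.
\end{thm}

The proof in \cite{RS} puts conjunctions of curves in a normal form, eliminates
counting quantifiers in front of them, and proceeds by induction on the number
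of negated curves. The induction step separates finite from infinite fibres and
uses uniform finiteness and the inclusion--exclusion formula. The closest other
result is due to Laskowski: in any structure, with all elements allowed as
parameters, the boolean combinations of mutually algebraic formulas are closed
under existential quantification (\cite[Proposition 2.7]{La2}, which follows
on from \cite{La1}). His proof also goes through counting quantifiers and
inclusion--exclusion, as does the variant by Braunfeld and Laskowski in
\cite[Section 2.1]{BL}.

In all these arguments the counting serves to handle negated curves. One can
avoid it by working with types instead of formulas. Divide the non-algebraic
coordinates of a tuple into classes of interalgebraic elements. Curves record
this partition and the complete type of each class, and nothing more. A new
point either joins an existing class, and is then transported along with that
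class, or starts a new one, and is then sent to a generic realization of its
type. No negated curve has to be examined. The price is that the
quantifier-free formula is obtained by compactness and is not written down.

Section \ref{plane} gives a short example for the negative result of \cite{RS}
on plane curves; nothing else depends on it. Section \ref{curves} contains the
proof of Theorem \ref{RS}, which uses only compactness and the elementary
properties of algebraic closure. In Section \ref{parameters} we comment on
parameters and recover Laskowski's result.

\medskip
{\bf Remark.} Proving elimination by one-point extensions is the classical
back-and-forth method; see \cite[Chapter 5]{Po}. The partition into classes is
the decomposition into \emph{components} of \cite[Section 4]{La2}; see also
\cite{BL} and \cite[Lemma 5.8]{LT}. In \cite{La2} it describes the models of a
theory already known to be mutually algebraic, whereas here it proves the
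elimination itself. The fact that a tuple with a single class lies on a curve
is also used in the proof of \cite[Lemma 3.6]{RS}.

\section{Non-elimination for plane curves}
\label{plane}

Let $\CB$ be the structure on $\C$ with a predicate for each constructible
subset of $\C^2$. In \cite[Example 2.1]{RS}, the failure of elimination for
$\CB$ comes from computing the Galois group of a quartic. A change of signs is
enough.

\begin{ex}
The relation
\[
T(x,y,z)\iff \exists w\,\bigl(wx=w^2-1\ \wedge\ wy=w^2+1\ \wedge\ w^2z=w^4-1\bigr)
\]
is definable in $\CB$, but not without quantifiers.
\end{ex}

\begin{proof}
Each conjunct is binary, so $T$ is definable in $\CB$. It is the image of
$p(w)=(w-w^{-1},\,w+w^{-1},\,w^2-w^{-2})$, and so it implies $z=xy$. In an
algebraically closed extension of $\C$, take $w$ transcendental over $\C$. The
three points
\[
p(w)=(x,y,z),\quad p(1/w)=(-x,y,-z),\quad p(-1/w)=(x,-y,-z)
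\]
have the same type over $\C$, and any two coordinates of $(x,y,-z)$ appear, in
the same places, in one of them. Hence $(x,y,z)$ and $(x,y,-z)$ satisfy the
same quantifier-free formulas of $\CB$. Since $z=xy\neq0$, only the first
satisfies $T$.
\end{proof}

\section{Elimination for arbitrary curves}
\label{curves}

Let $\CM$ be a structure with universe $M$, and put $K=\acl(\emptyset)$. The
symbols $\acl$, $\tp$ and $\equiv$ (equality of types) always refer to the full
language of $\CM$. Tuples are finite, and $\ba_J$ is the subtuple of $\ba$ with
indices in $J$.

\begin{defi}
\label{thin}
A tuple $\ba$ is \emph{thin} if $\acl(a_i)=\acl(a_j)$ whenever
$a_i,a_j\notin K$. A \emph{curve} is a $K$-definable subset of some $M^n$ whose
points, in every elementary extension, are all thin. We write $\CC(\CM)$ for
the structure on $M$ with one predicate for each curve.
\end{defi}

\begin{rem}
Suppose that $\CM$ is geometric, that is, its theory satisfies exchange for
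$\acl$ and uniform finiteness. By definition, a $K$-definable set has dimension
at most $1$ when none of its points, in any elementary extension, has two
algebraically independent coordinates. By exchange, two elements outside $K$
are dependent exactly when they have the same algebraic closure. So the curves
of Definition \ref{thin} are the $K$-definable sets of dimension at most $1$,
and Theorem \ref{RS} is a special case of the next statement.
\end{rem}

\begin{thm}
\label{main}
For every structure $\CM$, the structure $\CC(\CM)$ has quantifier elimination.
\end{thm}

\begin{proof}
Naming the elements of $K$ by constants changes neither $\acl$ nor the curves,
and passing to an elementary extension does not change the theory of
$\CC(\CM)$. We therefore assume that $K$ is named and that $\CM$ is
$\omega$-saturated. For tuples of the same length, write $\ba\sim\bb$ if
\[
\ba_J\equiv\bb_J\quad\text{for every $J$ such that $\ba_J$ or $\bb_J$ is thin.}
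\]

\begin{lem}
\label{atomic}
We have $\ba\sim\bb$ if and only if $\ba$ and $\bb$ satisfy the same atomic
formulas of $\CC(\CM)$.
\end{lem}

\begin{proof}
An atomic formula can hold only if the values of its variables form a thin
tuple (equality is a curve too). This gives the direct implication.

For the converse suppose, by symmetry, that $\ba_J$ is thin. For each $i\in J$
with $a_i\in K$, take the formula $x_i=a_i$. For each ordered pair $(i,j)$ of
the remaining indices in $J$, take a formula
$\varphi(x_i,x_j)\wedge\exists^{\le k}y\,\varphi(x_i,y)$ witnessing that
$a_j\in\acl(a_i)$. The conjunction $C$ of these formulas defines a curve
through $\ba_J$. For any $\theta\in\tp(\ba_J)$, the formula $C\wedge\theta$
again defines a curve through $\ba_J$, which must then contain $\bb_J$. Thus
$\ba_J\equiv\bb_J$.
\end{proof}

\begin{lem}
\label{extend}
If $\ba\sim\bb$ and $c\in M$, then $\ba c\sim\bb d$ for some $d\in M$.
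\end{lem}

\begin{proof}
If $c\in K$, then $c$ is a constant and $d=c$ works. Assume $c\notin K$ and let
\[
I=\{\,i : a_i\in K\ \text{ or }\ \acl(a_i)=\acl(c)\,\},
\]
so that $\ba_Jc$ is thin exactly when $J\subseteq I$. As $\ba_I$ is thin, we
have $\ba_I\equiv\bb_I$, and saturation gives $d$ with
\[
\ba_Ic\equiv\bb_Id .
\]
In the case where $\ba_I$ lies in $K$ (or is empty), this condition only says
that $d\equiv c$, and we choose $d$ outside $\acl(\bb)$. Saturation allows
this, because every formula of $\tp(c)$ has infinitely many solutions.

It remains to check that $J\subseteq I$ whenever $\bb_Jd$ is thin. Let
$j\in J$. If $b_j\in K$, then $a_j=b_j$ because single elements are thin, and
so $j\in I$. If $b_j\notin K$, then $\acl(b_j)=\acl(d)$, since $d\notin K$. In
particular $d\in\acl(\bb)$, so by the choice of $d$ there is $i\in I$ with
$a_i\notin K$. From $\acl(a_i)=\acl(c)$ we get $\acl(b_i)=\acl(d)=\acl(b_j)$.
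The pair $b_ib_j$ is therefore thin, and has the same type as $a_ia_j$. Hence
$\acl(a_j)=\acl(a_i)=\acl(c)$, and $j\in I$.
\end{proof}

Now let $\psi(\bx)$ be $\exists y\,\chi(\bx,y)$, with $\chi$ quantifier-free in
$\CC(\CM)$, and suppose that $\psi(\ba)$ holds. By the two lemmas, $\psi$ holds
of every tuple with the same quantifier-free type as $\ba$. By saturation, one
formula $\theta_{\ba}$ of that quantifier-free type implies $\psi$. The
formulas $\theta_{\ba}$ cover the set defined by $\psi$, so by saturation
finitely many of them do. Their disjunction is equivalent to $\psi$.
\end{proof}

The triviality of the geometry, noted for the complex field in
\cite[Corollary 3.8]{RS}, can be read off from the same argument.

\begin{cor}
In $\CC(\CM)$, an element that is algebraic over a nonempty tuple is algebraic
over one of its coordinates.
\end{cor}

\begin{proof}
We keep the assumptions made on $\CM$ above. Let $c$ be algebraic over $\ba$ in
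$\CC(\CM)$. If $c\in K$, then $\{c\}$ is a curve. If $c\notin K$ and
$\acl(c)=\acl(a_i)$, then the curve through $a_ic$ built in Lemma \ref{atomic}
has a finite fibre over $a_i$. In the remaining case, the proof of Lemma
\ref{extend} gives $\ba c\sim\ba d$ for each of the infinitely many $d\equiv c$
outside $\acl(\ba)$. By Theorem \ref{main} they all have the type of $c$ over
$\ba$ in $\CC(\CM)$, a contradiction.
\end{proof}

\section{Parameters and mutual algebraicity}
\label{parameters}

The constants for $K$ ensure that a point of $K$ can be added to both sides of
$\ba\sim\bb$, however many classes $\ba$ has. They cannot be omitted: by
\cite[Example 4.2]{RS}, the curves defined without parameters need not have
quantifier elimination.

At the other extreme, one may name every element of $M$. A definable subset of
$M^n$ is \emph{mutually algebraic} if, for some $k$, fixing any one coordinate
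leaves at most $k$ of its points.

\begin{cor}[{\cite[Proposition 2.7]{La2}}]
In any structure $\CM$, the boolean combinations of mutually algebraic formulas
with parameters in $M$ are closed under existential quantification.
\end{cor}

\begin{proof}
Name all elements of $M$. Every mutually algebraic set is then a curve.
Conversely, each curve $C$ built in Lemma \ref{atomic} is, up to the order of
the coordinates, the product of a point and a mutually algebraic set, and so is
every definable subset of $C$. By compactness, any curve is covered by finitely
many such $C$, and is thus a finite union of such products. Curves and mutually
algebraic formulas therefore have the same boolean combinations, and Theorem
\ref{main} applies.
\end{proof}

\end{document}
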